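\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\sk}{\preceq_{sk}}

\title{Shape-Wilf-Ordering Beyond Length 3 and Beyond Young Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stankova proved that $|S_Y(213)|\leq |S_Y(123)|\leq |S_Y(312)|$ for every Young diagram $Y$. We extend this theorem in two directions. First, an explicit injection shows that $|S_Y(213\ldots k)|\leq |S_Y(123\ldots k)|$ for every length $k$ and every Young diagram, and we find all cases of equality. This gives infinite families of strict Wilf-orderings, and of patterns whose Stanley-Wilf limit is strictly below that of the monotone pattern. Second, we determine the order of all six patterns of length 3 on {\it skew} diagrams. The key step is a proof, for all skew diagrams, of Stankova's conjecture that the outcome of a maximal sequence of $(213)\rightarrow(123)$ moves does not depend on the moves chosen. The two extensions cannot be merged: for each $k\geq 4$, the first inequality fails on some skew diagram.
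\end{abstract}

\section{Introduction}

We start with the terminology, for which we keep the conventions of Stankova \cite{St}. Columns are numbered from the left and rows from the bottom, and $(c,r)$ is the cell in column $c$ and row $r$. We write
\[I_k=(1,2,3,\ldots,k),\qquad J_k=(k,\ldots,2,1),\qquad \tau_k=(2,1,3,4,\ldots,k).\]
The permutation $(\alpha|\beta)$ consists of a copy of $\alpha$ placed northwest of a copy of $\beta$; for instance, $(2134|1)=(32451)$. A permutation is {\it indecomposable} if it has no such form with $\alpha,\beta$ non-empty.

\begin{defn}{\rm A {\it skew diagram} is a finite set $Y$ of cells which contains a rectangle whenever it contains its top left and bottom right cells. We always delete empty rows and columns. Column $c$ then occupies an interval of rows $[b_c,t_c]$, and both $b_c$ and $t_c$ weakly increase with $c$. If all $t_c$ are equal, $Y$ is a {\it Young diagram}.}
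\end{defn}

\begin{defn}{\rm A {\it transversal} of $Y$ is a set of cells of $Y$, called {\it dots}, with exactly one in each row and each column. A set of dots {\it lands} in $Y$ if the rectangle it spans lies in $Y$. An {\it occurrence} of a pattern $\sigma$ is a set of dots which forms $\sigma$ and lands in $Y$. The set of transversals with no occurrence of $\sigma$ is $S_Y(\sigma)$, or $S_n(\sigma)$ if $Y$ is the $n\times n$ square.}
\end{defn}

\noindent In a Young diagram, a set of dots lands exactly when its lowest row is at least $b_p$, where $p$ is its last column. A decreasing sequence of dots lands in any skew diagram.

\begin{defn}{\rm We write $\sigma\preceq_s\rho$ if $|S_Y(\sigma)|\leq|S_Y(\rho)|$ for all Young diagrams $Y$, and $\sigma\sk\rho$ if this holds for all skew diagrams $Y$. The first relation is the {\it shape-Wilf-order}.}
\end{defn}

West \cite{We} showed that $|S_n(\tau_k)|=|S_n(I_k)|$ for all $n$ and $k$. Generalizing this and the work of Babson-West \cite{BW}, Backelin-West-Xin \cite{BWX} proved that $|S_Y(I_k)|=|S_Y(J_k)|$ on all Young diagrams. The shape-Wilf-order on $S_3$ was found by Stankova \cite{St}:
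\begin{equation}\label{stankova}
(213)\preceq_s(123)\preceq_s(312).
\end{equation}
Equivalences have since been studied much more than inequalities; see the recent account of Jedin\'a-Jel\'inek \cite{JJ}, who solve the ordering problem for a complementary notion of avoidance. On skew diagrams, Jel\'inek \cite{Je} and Burstein-Pantone \cite{BP} proved
\begin{equation}\label{twoskew}
(21)\sk(12),
\end{equation}
and $J_k\sk I_k$ is the skew shape conjecture discussed by Jel\'inek-Karpilovskij \cite{JK}.

Inequalities for short patterns propagate to longer ones. Part (a) below is from \cite{St}, and part (b) is its two-sided version, whose idea goes back to \cite{Je,BP}.

\begin{prop}\label{blocks} Let $\alpha$ and $\beta$ be permutations, possibly empty.
\begin{itemize}
\item[(a)] If $\sigma\preceq_s\rho$, then $(\sigma|\beta)\preceq_s(\rho|\beta)$.
\item[(b)] If $\sigma\sk\rho$, then $(\alpha|\sigma|\beta)\sk(\alpha|\rho|\beta)$.
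\end{itemize}
\end{prop}

By (\ref{twoskew}), Proposition~\ref{blocks}(b) and \cite{BWX}, the right half of (\ref{stankova}) extends to every length: $I_k\preceq_s(k,\ldots,4,3,1,2)$. The left half is not covered by this argument, since $\tau_k$ is indecomposable. We extend it both to longer patterns and to more general diagrams.

\begin{thm}[Main Theorem]\label{main}\mbox{}
\begin{itemize}
\item[(a)] For every $k\geq 3$ and every Young diagram $Y$,
\[|S_Y(213\ldots k)|\leq |S_Y(123\ldots k)|.\]
\item[(b)] The relations $\sigma\sk\rho$ between distinct patterns of length 3 are exactly the following five:
\[(213),\,(132),\,(321)\ \sk\ (123),\qquad (321)\ \sk\ (231),\,(312).\]
\end{itemize}
\end{thm}

Each part generalizes (\ref{stankova}). Part (a) completes the chain
\[(2,1,3,\ldots,k)\preceq_s I_k\preceq_s(k,\ldots,3,1,2),\]
whose case $k=3$ is (\ref{stankova}). Part (b) gives (\ref{stankova}) because $(123)$ and $(321)$ are equally restrictive on Young diagrams. Our contribution to (b) is chiefly the first two relations and the completeness of the list. The two relations on the right follow from (\ref{twoskew}), and $(321)\sk(123)$, the case $k=3$ of the skew shape conjecture, follows from a standard straightening argument.

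To describe equality in (a), let $Y$ be a Young diagram with $n$ columns which has a transversal. Its southeast {\it border} is a path of east steps $E$ and north steps $N$ from $(0,0)$ to $(n,n)$. The {\it level} of a border point $(c,r)$ is $c-r$; every transversal has exactly that many dots northwest of the point. A {\it peak} is a turn $EN$, and a {\it valley} is a turn $NE$. Valleys of level $i$ are the $i$-critical points of \cite{St}.

\begin{thm}\label{equality}
We have $|S_Y(\tau_k)|<|S_Y(I_k)|$ if and only if the border of $Y$ has two peaks of level at least $k$ between which its level stays at least $2$.
\end{thm}

A {\it $(213)\rightarrow(123)$ move} exchanges the rows of the first two dots in an occurrence of $(213)$. The next theorem was conjectured for Young diagrams in \cite[Conjecture 1]{St}, and it drives part (b).

\begin{thm}\label{confluence}
Let $T$ be a transversal of a skew diagram $Y$. All maximal sequences of $(213)\rightarrow(123)$ moves on $T$ end in the same element of $S_Y(213)$.
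\end{thm}

For ordinary permutations we obtain the following, where $L(\sigma)=\lim_n\sqrt[n]{|S_n(\sigma)|}$ is the Stanley-Wilf limit. Recall that $L(J_k)=(k-1)^2$ by \cite{Re}.

\begin{cor}\label{wilf} Let $k\geq 3$, and let $\alpha,\beta$ be any permutations.
\begin{itemize}
\item[(a)] $|S_n(\alpha|213|\beta)|\leq|S_n(\alpha|123|\beta)|$ for all $n$.
\item[(b)] $|S_n(\tau_k|\beta)|\leq|S_n(I_k|\beta)|$ for all $n$. If $\beta$ has length $j\geq1$, the inequality is strict for $n\geq k+2j+1$.
\item[(c)] $L(\tau_k|J_j)<L(J_{k+j})=(k+j-1)^2$ for all $j\geq 1$.
\end{itemize}
\end{cor}

\noindent For example, $|S_n(53241)|\leq|S_n(52341)|$ for all $n$, $|S_n(32451)|<|S_n(12345)|$ for $n\geq 7$, and $L(32451)<16$. These classes were studied numerically in \cite{CCGI}.

Section~\ref{sec blocks} proves Proposition~\ref{blocks}. Section~\ref{sec injection} constructs the injection for Theorem~\ref{main}(a), Section~\ref{sec strict} proves Theorem~\ref{equality}, and Section~\ref{sec wilf} derives Corollary~\ref{wilf}(b,c). Section~\ref{sec skew} treats skew diagrams. Section~\ref{sec limits} shows that Theorem~\ref{main}(a) is false on skew diagrams for $k\geq4$, and states a generalization which we have not been able to prove.

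\section{Proof of Proposition \ref{blocks}}\label{sec blocks}

We use the coloring method of \cite{BW,St}, and recall it because Section~\ref{sec wilf} needs the details. Fix $\alpha$, $\beta$ and a transversal $T$ of a skew diagram $Y$. Call a cell of $Y$ {\it white} if it has an occurrence of $\alpha$ strictly to its northwest and an occurrence of $\beta$ strictly to its southeast; an empty pattern imposes no condition. All other cells are {\it blue}.

If the top left and bottom right cells of a rectangle are white, so is the whole rectangle. Hence the white cells, with the rows and columns of the blue dots deleted, form a skew diagram $W$, and the white dots form a transversal of $W$. If $Y$ is a Young diagram and $\alpha$ is empty, $W$ is a Young diagram. A set of dots lands in $Y$ as soon as the top left and bottom right cells of its rectangle are in $Y$. Therefore $T$ avoids $(\alpha|\sigma|\beta)$ if and only if its white dots avoid $\sigma$ in $W$.

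If an occurrence of $\beta$ uses a white dot, there is another occurrence southeast of that dot. Repeating this, we see that any cell with an occurrence of $\beta$ to its southeast has one made of blue dots. The same holds for $\alpha$ and the northwest. Now replace the white dots by another transversal of $W$. White cells remain white. No new white cell appears, since an occurrence using one of the new dots can again be traded for a blue one. So the transversals of $Y$ split into classes according to their blue dots, each class is in bijection with the transversals of its diagram $W$, and
\begin{equation}\label{split}
|S_Y(\alpha|\sigma|\beta)|=\sum_{\text{classes}}|S_W(\sigma)|.
\end{equation}
The classes do not depend on $\sigma$, and both parts follow. \qed

\section{Proof of the Inequality $|S_Y(213\ldots k)|\leq|S_Y(123\ldots k)|$}\label{sec injection}

Let $Y$ be a Young diagram with $n$ columns, let $k\geq3$, and put $m=k-2$. The {\it pivot} of an occurrence of $I_k$ or $\tau_k$ is the column of its second dot from the left.

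\begin{defn}{\rm For $0\leq i\leq n$, let $H_i$ be the set of transversals of $Y$ with no occurrence of $\tau_k$ with pivot $\leq i$, and no occurrence of $I_k$ with pivot $>i$.}
\end{defn}

\noindent Thus $H_n=S_Y(\tau_k)$ and $H_0=S_Y(I_k)$. We shall construct injections $\rho_i:H_i\rightarrow H_{i-1}$. Like the maps in \cite{BWX,St}, they shift a monotone sequence of dots cyclically.

\subsection{An exchange inequality}
Fix $i\geq1$ and $T\in H_i$. The dots in columns $\leq i$ are {\it left dots}, their rows are {\it left rows}, and the other dots are {\it right dots}. For a row $r$ and a column $p>i$, let $\ell(r,p)$ be the greatest length of an increasing sequence of right dots in rows $>r$ and columns $\leq p$. This weakly decreases in $r$ and weakly increases in $p$. The next lemma is a form of the well-known Monge property of longest subsequences (cf.~\cite{Ti}).

\begin{lem}\label{monge}
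If $r\leq s$ and $p\leq q$, then $\ell(r,q)+\ell(s,p)\geq\ell(r,p)+\ell(s,q)$.
\end{lem}

\pf Let $A$ and $B$ be sequences attaining $\ell(r,p)$ and $\ell(s,q)$. Let $C$ consist of the dots of $A\cup B$ with no dot of $A\cup B$ to their southeast, and put $D=((A\cup B)\setminus C)\cup(A\cap B)$. A dot of $A\cap B$ belongs to no decreasing pair of $A\cup B$. Hence $A\cap B\subseteq C$ and $|C|+|D|=|A|+|B|$. The set $C$ is increasing by definition, and $D$ is increasing because $A\cup B$ has no decreasing triple.

Clearly $|C|\leq\ell(r,q)$. A dot of $D$ either belongs to both sequences, or belongs to one and lies northwest of a dot of the other. In both cases its row is $>s$ and its column is $\leq p$. Thus $|D|\leq\ell(s,p)$. \qed

\subsection{Windows}
For a column $q>i$, define the {\it window}
\[W_q=\{\text{left rows } r\,:\, r\geq b_q \text{ and } \ell(r,q)\geq m\}.\]
Its elements are consecutive among the left rows. Two left dots can be completed by $m$ right dots to an occurrence of $I_k$ or $\tau_k$ if and only if their rows lie in a common window. Moreover,
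\begin{equation}\label{star}
\ell(r,q)\leq m\quad\text{for every left row } r\geq b_q,
\end{equation}
since otherwise the dot in row $r$ would start an occurrence of $I_k$ with pivot $>i$. In particular, $\ell(r,q)=m$ for $r\in W_q$.

\begin{lem}\label{windows}\mbox{}
\begin{itemize}
\item[(a)] If $r,s\in W_q$ and $i<p\leq q$, then $\ell(r,p)=\ell(s,p)$.
\item[(b)] If $r\in W_q$, $p>q$ and $r\geq b_p$, then $\ell(s,q)=\ell(s,p)$ for all $s\geq r$.
\item[(c)] Any two windows are nested or disjoint.
\end{itemize}
\end{lem}

\pf For (a), let $r\leq s$. Since $\ell(r,q)=\ell(s,q)=m$, Lemma~\ref{monge} gives $\ell(s,p)\geq\ell(r,p)$. For (b), Lemma~\ref{monge} gives $\ell(r,p)+\ell(s,q)\geq\ell(r,q)+\ell(s,p)$, and $\ell(r,p)\leq m=\ell(r,q)$ by (\ref{star}); so $\ell(s,q)\geq\ell(s,p)$. In both cases the opposite inequality is trivial.

For (c), let $q<p$, $r\in W_q\cap W_p$ and $s\in W_p$. Then $s\geq b_p\geq b_q$. If $s\leq r$, then $\ell(s,q)\geq\ell(r,q)=m$. If $s>r$, then $\ell(s,q)=\ell(s,p)=m$ by (b). Hence $W_p\subseteq W_q$. \qed

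\subsection{Definition of the map $\rho_i$}
Let $x$ be the dot in column $i$. The {\it block} of column $i$ consists of $x$ and the first dots of all occurrences of $I_k$ or $\tau_k$ with pivot $i$. If the block is $\{x\}$, we put $\rho_i(T)=T$.

Otherwise, by Lemma~\ref{windows}(c), the block consists of the dots in the rows of the largest window containing the row of $x$. Let this window be $W_q=\{r_1<\cdots<r_d\}$. Since $T$ has no $\tau_k$ with pivot $i$, the dot $x$ is in row $r_d$. Keeping every dot in its column, move $x$ down to row $r_1$, and move the dot in row $r_e$ up to row $r_{e+1}$ for each $e<d$. Since $r_1\geq b_q\geq b_i$, the result $\rho_i(T)$ is a transversal of $Y$.

\begin{ex}{\rm Let $k=4$ and $T=(12345)$. On the $5\times5$ square, $\rho_3$ and then $\rho_2$ give $(12345)\mapsto(23145)\mapsto(32145)$. If the bottom right cell is removed, only $\rho_3$ acts, and it gives $(13245)$.}
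\end{ex}

\subsection{Properties of $\rho_i$}

\begin{prop}\label{rotation} The map $\rho_i$ is an injection from $H_i$ to $H_{i-1}$.
\end{prop}

\pf If the block is $\{x\}$, then $T$ has no $I_k$ with pivot $i$, so $T\in H_{i-1}$. Assume now that $d\geq2$. Put $T'=\rho_i(T)$, and let $x'$ be the new dot in column $i$. The right dots and the set of left rows are unchanged, and hence so are $\ell$ and the windows. Since $W_q$ is a maximal window, it is also the largest one containing $r_1$. So the block of column $i$ in $T'$ occupies the same rows and columns as in $T$. We recover $T$ by raising the dot of column $i$ to the top row of this block and lowering each of the other dots by one row of the block. This rule also covers one-dot blocks, so $\rho_i$ is injective. It remains to exclude three kinds of occurrences in $T'$.

\smallskip
{\it No $I_k$ with pivot $>i$.} At most the first dot of such an occurrence is a left dot. If it is, replace it by the dot of $T$ in the same row. We obtain such an occurrence in $T$, a contradiction.

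\smallskip
{\it No $I_k$ with pivot $i$.} The first dot of such an occurrence would lie in the block and below $x'$, but $x'$ is the lowest dot of the block.

\smallskip
{\it No $\tau_k$ with pivot $<i$.} Suppose $O$ is such an occurrence. Let $O_L$ be its set of left dots, $j\leq m$ its number of right dots, $p$ its last column, and $u\in O_L$ its second and lowest dot. Let $s$ be the highest row of $O_L$, and let $\tilde O_L$ be the set of dots of $T$ in the columns of $O_L$.

Since $W_q$ consists of consecutive left rows, $\rho_i$ changes the vertical order of two left dots only if one is $x$ and the other is in the block. If $x'\in O_L$, then $x'$ is at least the third dot of $O$, so the other dots of $O_L$ lie below row $r_1$ and were not moved. In all cases, therefore, $\tilde O_L$ has the same pattern as $O_L$. We extend $\tilde O_L$ to an occurrence of $\tau_k$ in $T$. It will have pivot $<i$, contradicting $T\in H_i$.

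{\it Case 1: $j=0$.} Either $u$ was not moved, or its row in $T$ is at least $b_q\geq b_p$. So $\tilde O_L$ lands in $Y$ and is itself an occurrence.

{\it Case 2: $j\geq1$ and $x'\in O_L$.} Here $s=r_1$ and $\ell(r_1,p)\geq j$. If $p\leq q$, then $\ell(r_d,p)\geq j$ by Lemma~\ref{windows}(a). If $p>q$, then $\ell(r_d,p)\geq\ell(r_d,q)=m\geq j$. So we can extend $\tilde O_L$ by $j$ increasing right dots above $x$ in columns $\leq p$. The result lands, because $u$ was not moved.

{\it Case 3: $j\geq1$ and $x'\notin O_L$.} The dots of $\tilde O_L$ are weakly lower than those of $O_L$, so together with the right dots of $O$ they form the pattern $\tau_k$. This lands if $u$ was not moved. It also lands if $u$ was moved and $p\leq q$, as in Case 1. Finally, suppose $u$ was moved and $p>q$. The row $r$ of $u$ in $T'$ satisfies $r\in W_q$ and $b_p\leq r\leq s$, so Lemma~\ref{windows}(b) gives $\ell(s,q)=\ell(s,p)\geq j$. Extend $\tilde O_L$ by $j$ increasing right dots above row $s$ in columns $\leq q$. The result lands, because its lowest row is in $W_q$. \qed

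\subsection{Conclusions}
The composition $\Psi=\rho_1\circ\cdots\circ\rho_n$ injects $S_Y(\tau_k)$ into $S_Y(I_k)$. This proves Theorem~\ref{main}(a). \qed

\section{Strict Inequalities $|S_Y(213\ldots k)|<|S_Y(123\ldots k)|$}\label{sec strict}

\subsection{Examples of strict inequalities}\label{minimal}
For $2\leq h\leq k-1$, let $Z_h$ be the Young diagram with border $E^kN^{k-h}E^{k-h}N^k$. It has two peaks of level $k$. Hence an occurrence of a pattern of length $k$ consists either of the dots in the first $k$ columns or of the dots in the top $k$ rows.

Put $w=k-h+1$, so that $2\leq w\leq k-1$ and the top $k$ rows start at row $w$. Let $T_0=(2,1,3,4,\ldots,2k-h)$, and let $T_1$ be obtained from $T_0$ by exchanging the rows $w$ and $w+1$. Both are transversals of $Z_h$. The first $k$ columns of $T_1$ contain two inversions, and its top $k$ rows form $\tau_k$. So $T_1$ has no $I_k$ and exactly one $\tau_k$, with pivot $w+1$.

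Try to invert $\Psi$ on $T_1$ by undoing $\rho_1,\rho_2,\ldots$ in turn. Nothing moves before column $w+1$, and undoing $\rho_{w+1}$ gives $T_0$. But the first $k$ columns of $T_0$ form $\tau_k$ with pivot $2$, so $T_0\notin H_{w+1}$. Therefore $T_1\in S_{Z_h}(I_k)$ is not in the image of $\Psi$.

\subsection{Sufficient condition for strict inequality}
A Young diagram with a transversal can be enlarged in two ways:
\begin{itemize}
\item[(i)] insert $EN$ at a point of the border, and put a dot in the new corner cell;
\item[(ii)] prepend $E$ and append $N$ to the border, and put a dot in the new top left cell.
\end{itemize}
In any set of dots which lands and contains the new dot, that dot is lowest and rightmost in case (i), and highest and leftmost in case (ii). So it belongs to no occurrence of $I_k$ or $\tau_k$. Blocks are defined through occurrences, so the argument of Subsection~\ref{minimal} applies to every diagram built from some $Z_h$ by (i) and (ii).

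Now let $Y$ have peaks $P_1,P_2$ of levels $h_1,h_2\geq k$, and let $P$ be a point of least level $h\geq2$ between them. Cut the border at $P_1,P,P_2$ into four arcs. Each arc attains its least level at one of its ends, so repeatedly deleting factors $EN$ inside the arcs reduces the border to $E^{h_1}N^{h_1-h}E^{h_2-h}N^{h_2}$. Further deletions lower both peaks to level $\max(k,h+1)$. If $h\leq k-1$, we have reached $Z_h$. Otherwise we reach $Z_{k-1}$ by undoing (ii) $h+1-k$ times. Hence $|S_Y(\tau_k)|<|S_Y(I_k)|$.

\subsection{Necessary condition for strict inequality}
Suppose that any two peaks of level $\geq k$ are separated by a valley of level $0$ or $1$. By the $0$- and $1$-splittings of \cite[Section 3]{St}, such a valley gives $|S_Y(\sigma)|=|S_{Y'}(\sigma)|\cdot|S_{Y''}(\sigma)|$ for every pattern $\sigma$. Here the borders of $Y'$ and $Y''$ are the two parts of the border of $Y$, each completed by one step if the valley has level $1$. So we may assume that $Y$ has at most one peak of level $h\geq k$.

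If there is no such peak, all transversals avoid both patterns. If there is one, every occurrence of a pattern $\sigma\in S_k$ is among the $h$ dots northwest of it. These dots can be permuted freely within their rows and columns, so the proportion of transversals avoiding $\sigma$ is $|S_h(\sigma)|/h!$. By West's theorem this is the same for $\tau_k$ and $I_k$, and Theorem~\ref{equality} follows. \qed

\section{Strict Wilf-ordering for $(213\ldots k|\beta)$ and $(123\ldots k|\beta)$}\label{sec wilf}

\subsection{Proof of Corollary \ref{wilf}(b)}
The weak inequality follows from Theorem~\ref{main}(a) and Proposition~\ref{blocks}(a). Let $Y_e$ be the $e\times e$ square without its bottom right cell. It is shown in \cite[Section 8]{St} that, for $\beta\in S_j$ and $n\geq2j+2$, the diagram $W=Y_{n-2j}$ appears in the sum (\ref{split}) for the $n\times n$ square with $\alpha$ empty. By Theorem~\ref{equality}, this term gives a strict inequality when $n-2j\geq k+1$. \qed

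\subsection{Proof of Corollary \ref{wilf}(c)}
We use an insertion argument in the style of Kesten's pattern theorem \cite{Ke}. First let $j=1$. With $\alpha$ empty and $\beta=(1)$, the blue dots are the right-to-left minima. Applying $\Psi$ to the white dots injects $S_n(\tau_k|1)$ into $S_n(I_k|1)$. We will use the standard bound $|S_n(J_{e+1})|\leq e^{2n}$; by \cite{BWX} and (\ref{split}), it gives $|S_n(I_k|1)|\leq k^{2n}$.

Put $g=k+3$ and $G=(5,2,4,6,7,\ldots,k+2,1,k+3,3)\in S_g$. The white diagram of $G$ is $Z_{k-1}$, and its white dots form the transversal $T_1=(3,1,2,4,\ldots,k+1)$ of Subsection~\ref{minimal}. In particular, $G$ avoids $(I_k|1)$. A {\it plug} in a permutation is a copy of $G$ in consecutive rows and consecutive columns, with no dot southeast of its $g\times g$ box.

\begin{lem}\label{noplug} No permutation in the image of the injection has a plug.
\end{lem}

\pf The white dots of a plug form $T_1$ on a copy of $Z_{k-1}$ in the white diagram $W$. This diagram has no cells directly to the right of the copy or directly below it. Consider any transversal of $W$ which restricts to a transversal of the copy. If a set of dots lands in $W$ and meets the copy, its remaining dots lie northwest of the copy. Since $I_k$ and $\tau_k$ are indecomposable, each of their occurrences is inside the copy or disjoint from it, and the same is then true of each block. So undoing $\rho_1,\rho_2,\ldots$ acts on the copy as it does on $Z_{k-1}$ alone, and fails as in Subsection~\ref{minimal}. \qed

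\smallskip
It now suffices to bound the number of plug-free elements of $S_n(I_k|1)$. The right-to-left minima of a permutation are determined by their sets of rows and columns. For each choice of them, there are $|S_W(I_k)|=|S_W(J_k)|\leq(k-1)^{2n}$ ways to place the white dots, because decreasing sequences always land. So for a small fixed $\epsilon>0$, the number of elements with fewer than $\epsilon n$ right-to-left minima is at most
\[\Big(\sum_{r<\epsilon n}\binom nr\Big)^2(k-1)^{2n}\leq(k-\tfrac12)^{2n}.\]

Let $M$ be the number of plug-free elements with at least $\epsilon n$ right-to-left minima. Put $\delta=\epsilon/(2(2k)^{2g})$ and $f=\lfloor\delta n\rfloor$. In such a permutation, choose $f$ of these minima and replace each by a copy of $G$ in consecutive rows and columns. There are at least $(\epsilon/\delta)^f$ choices, and the new copies are plugs.

The result still avoids $(I_k|1)$. Indeed, an occurrence with at most one dot in each new copy would contract to an occurrence in the original permutation. An occurrence cannot lie inside a copy. If it has at least two dots in a copy, but not all, then these dots form a proper interval of the pattern $(2,3,\ldots,k+1,1)$. Such an interval omits the final entry, which would then lie southeast of the plug.

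Every plug of the result overlaps a new copy, since the original permutation has no plug. So the result has at most $2gf$ plugs, and it arises in at most $2^{2gf}$ ways. Hence
\[M(\epsilon/\delta)^f\leq2^{2gf}k^{2(n+gf)},\qquad\text{that is,}\qquad M\leq2^{-f}k^{2n}.\]
Together with Lemma~\ref{noplug}, these two bounds give $L(\tau_k|1)<k^2$.

For larger $j$ we use an argument of B\'ona \cite{Bo}. Put $L=L(\tau_k|J_j)$ with $j\geq1$; then $|S_n(\tau_k|J_j)|\leq L^n$ for all $n$ by \cite{Ar}. Deleting the right-to-left minima from a permutation avoiding $(\tau_k|J_{j+1})$ leaves one avoiding $(\tau_k|J_j)$. Thus
\[|S_n(\tau_k|J_{j+1})|\leq\sum_r\binom nr^2L^{n-r}\leq(1+\sqrt L)^{2n},\]
and induction on $j$ completes the proof. \qed

\section{Ordering $S_3$ on Skew Diagrams}\label{sec skew}

\subsection{Proof of Theorem \ref{confluence}}
Let $Y$ be a skew diagram. The {\it shadow} of a cell $v=(c,r)$ of $Y$ is the rectangle
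\[R_v=\{(c',r')\,:\,c'<c,\ t_{c'}\geq r,\ b_c\leq r'<r\}\subseteq Y.\]
A move exchanges the rows of a decreasing pair of dots in the shadow of a third dot, which we call its {\it witness}. Each move makes the permutation lexicographically smaller, so every sequence of moves terminates. By Newman's lemma \cite{Ne}, it suffices to show that the results of any two moves on $T$ can be taken by further moves to a common transversal. Let the two moves have witnesses $v$ and $w$; we may assume that their pairs are different. Note that reflection in the southwest-northeast diagonal preserves skew diagrams and moves.

\smallskip
{\it Case 1. The pairs are disjoint, and neither contains the witness of the other.} Then the moves commute.

\smallskip
{\it Case 2. The pairs are disjoint, and $w$ belongs to the pair witnessed by $v$.} Let that pair be $(a,b)$, and let $(e,f)$ be the pair witnessed by $w$, both listed from left to right. By reflection we may assume $w=a$. Then $e,f$ lie southwest of $a$, and so differ from $v$. Let $y$ be the row of $b$, and let $a',b'$ be the dots replacing $a,b$ in their columns after the first move. By the formula for shadows, the cells of $R_a$ below row $y$ lie in $R_{a'}$, while $a'$ and all other cells of $R_a$ lie in $R_{b'}$.

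If $e$ and $f$ are on the same side of row $y$, the two moves therefore commute, with $a'$ or $b'$ replacing $a$ as a witness. Otherwise $(e,f,a,b)$ forms the pattern $3142$, and the two moves give $3124$ and $1342$ on the same rows and columns. We continue with
\[3124\rightarrow2134\rightarrow1234,\qquad 1342\rightarrow1324\rightarrow1234.\]
In the first chain the witnesses are $b'$ and then the third dot; the latter is valid because the rectangle spanned by $e,f,a$ lies in $Y$. In the second chain they are $v$ and then $b'$.

\smallskip
{\it Case 3. The pairs share one dot.} The three dots form $312$, $231$ or $321$, in columns $x_1<x_2<x_3$ and rows $y_1<y_2<y_3$. Both witnesses are northeast of the shared dot, so neither is among the three. We rearrange only these three dots.

For $312$, one shadow contains the first two columns of this $3\times3$ grid, and the other contains its top two rows. The moves give $132$ and $213$, and the other witness takes each of these to $123$. The case $231$ follows by reflection.

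For $321$, if one pair consists of the two outer dots, its shadow contains the whole grid, and both results can be sorted to $123$. So assume that
\[R_v\supseteq\{x_1,x_2\}\times\{y_2,y_3\},\qquad R_w\supseteq\{x_2,x_3\}\times\{y_1,y_2\},\]
and the two results are $231$ and $312$. If $v$ is weakly left of $w$, then $R_v$ extends down to row $y_1$; otherwise it extends right to column $x_3$. If $w$ is weakly below $v$, then $R_w$ extends left to column $x_1$; otherwise it extends up to row $y_3$. Accordingly,
\[\begin{array}{llll}
v\text{ allows}&312\rightarrow132,\ 213\rightarrow123,&\text{or else}&312\rightarrow213,\ 132\rightarrow123;\\
w\text{ allows}&231\rightarrow132,\ 213\rightarrow123,&\text{or else}&231\rightarrow213,\ 132\rightarrow123.
\end{array}\]
So each result can be moved to $132$ or $213$. If they arrive at different patterns, both $132\rightarrow123$ and $213\rightarrow123$ are allowed. In every case they reach a common transversal. \qed

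\subsection{The five relations}
By Theorem~\ref{confluence}, moves define a map $S_Y(123)\rightarrow S_Y(213)$. As observed in \cite{St}, such a map is onto: given $T\in S_Y(213)$, apply reverse moves until no $(123)$ remains, and the resulting transversal is sent back to $T$. Hence $(213)\sk(123)$. Reflection in the northwest-southeast diagonal gives $(132)\sk(123)$. Corollary~\ref{wilf}(a) now follows from Proposition~\ref{blocks}(b).

Since $(231)=(12|1)$ and $(312)=(1|12)$, the relations $(321)\sk(231)$ and $(321)\sk(312)$ follow from (\ref{twoskew}) and Proposition~\ref{blocks}(b).

For $(321)\sk(123)$ we use straightening by the antisymmetrizer; see Khoroshkin \cite{Kh} for this point of view on Young diagrams. Let permutations act on $(\mathbb C^2)^{\otimes n}$ by permuting the factors. By Schur-Weyl duality and Schensted's theorem \cite{Sc}, these operators span a space of dimension $|S_n(321)|$. The signed sum of the six rearrangements of any three entries of a permutation acts as zero. So a permutation containing $(321)$ is a combination of lexicographically smaller ones. The elements of $S_n(321)$ therefore span the space, and must be independent.

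Now let $V$ be the span of the transversals of a skew diagram $Y$ with $n$ columns. Decreasing sequences always land, so $S_Y(321)\subseteq S_n(321)$ and $|S_Y(321)|\leq\dim V$. A transversal with an occurrence of $(123)$ is a combination of five lexicographically larger transversals of $Y$, so $S_Y(123)$ spans $V$. Hence $|S_Y(321)|\leq|S_Y(123)|$.

\subsection{There are no other relations}
On $Y_5$, the counts in \cite{St} are $37$ for $(213)$ and $(132)$, $41$ for $(123)$, $(231)$ and $(321)$, and $42$ for $(312)$. So $(312)$ is below no other pattern. Rotating $Y_5$ by $180^\circ$ shows the same for $(231)$. Also, $(321)$ is below neither $(213)$ nor $(132)$.

Let $X$ be the skew diagram whose columns occupy the rows
\[[1,4],\ [1,4],\ [1,5],\ [3,5],\ [3,5].\]
An occurrence of $\sigma\in S_3$ consists of the dots in the first three columns or of those in the last three. By permuting these three dots, we see that the number of transversals with an occurrence of a given kind does not depend on $\sigma$. If both kinds occur, the last three columns use rows $3,4,5$, so the first two use rows $1,2$, and $\sigma$ must end in its maximum. There is exactly one such transversal for $(123)$, and one for $(213)$. By inclusion-exclusion, these two patterns have one more avoiding transversal than each of the other four.

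Thus $(213)$ can be below only $(123)$, and $(123)$ can be below only $(213)$. Reflecting $X$ in the northwest-southeast diagonal gives the same statements with $(132)$ in place of $(213)$. In particular, $(123)$ is below no other pattern. Only the five listed relations remain, and Theorem~\ref{main}(b) is proved. \qed

\section{Limits of the Results and a Conjecture}\label{sec limits}

\subsection{Longer patterns on skew diagrams}
The two parts of Theorem~\ref{main} have no common extension to $\tau_k$ on skew diagrams.

\begin{prop}
For every $k\geq4$ there is a skew diagram $X_k$ with $|S_{X_k}(\tau_k)|=|S_{X_k}(I_k)|+1$.
\end{prop}

\pf Let $X_k$ have $k-2$ columns occupying the rows $[1,k]$, then three middle columns occupying $[1,2k-1]$, then $k-2$ columns occupying $[k,2k-1]$. Since $k>3$, an occurrence of a pattern of length $k$ consists of the dots in the lowest $k$ rows or of those in the highest $k$ rows. As for $X$ above, it suffices to count transversals with both kinds of occurrence.

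In such a transversal, the middle columns contain the dot $z$ in row $k$, one lower dot and one higher dot. Once the left-to-right order of these three is chosen, the pattern determines the transversal. For both patterns $z$ is the last dot of the lower occurrence. For $I_k$ it is the first dot of the upper occurrence, which leaves one order. For $\tau_k$ it is the second, so $z$ comes last and there are two orders. \qed

\subsection{Longer decreasing heads}
West's theorem is the case $a=2$ of the theorem of \cite{BWX} that $(a,\ldots,2,1,a+1,\ldots,k)$ and $I_k$ are equally restrictive on squares. This suggests the following extension of Theorem~\ref{main}(a).

\begin{conj}
For $2\leq a<k$, we have $(a,\ldots,2,1,a+1,\ldots,k)\preceq_s I_k$.
\end{conj}

\noindent We have proved only the case $a=2$. Our argument relies on the fact that $\rho_i$ preserves the pattern of the dots to the left of column $i$, and we have found no substitute for this property when $a\geq3$.

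\end{document}
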